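# Perfect tilings in ordered graphs by local exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freschi and Treglown determined the asymptotic minimum degree threshold for a perfect $H$-tiling in an ordered graph, for every ordered graph $H$ of interval chromatic number at least 3. We give a short proof of their theorem in full. We partition the host graph arbitrarily into sets of size $|H|$ and show that any one of these sets, together with boundedly many others, can be perfectly tiled. The proof uses no regularity lemma, no absorbing set and no almost perfect tiling. The only results it quotes are Farkas' lemma and Hoeffding's inequality.

## 1. Introduction

### The theorem

An *ordered graph* is a graph with a linear order on its vertices. A *copy* of $H$ in $G$ is given by an increasing injection $V(H)\to V(G)$ that sends edges to edges. A *perfect $H$-tiling* of $G$ is a set of vertex-disjoint copies of $H$ covering $V(G)$.

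Throughout, $H$ is an ordered graph on $[h]=\{1,\dots,h\}$. For $n$ divisible by $h$, let $\delta_<(H,n)$ be the least integer such that every $n$-vertex ordered graph with at least this minimum degree has a perfect $H$-tiling. Its value is governed by three notions from [1, 3].

* An *interval $k$-colouring* of $H$ is a non-decreasing map $[h]\to[k]$ that gives adjacent vertices different colours. Colour classes may be empty. The least $k$ for which one exists is the *interval chromatic number* $r=\chi_<(H)$.

* Let $B$ be a complete $m$-partite unordered graph whose smallest part has size $\sigma$. Its *critical chromatic number* is $\chi_{cr}(B)=(m-1)|B|/(|B|-\sigma)$. We call $B$ a *bottlegraph* of $H$ if, for every ordering of its parts, there is an integer $t\ge1$ such that enlarging all parts by the factor $t$ and laying them out as consecutive intervals in that order gives an ordered graph with a perfect $H$-tiling. Put
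$$\chi^*=\chi^*_{cr}(H)=\inf\{\chi_{cr}(B): B\text{ is a bottlegraph of }H\}.$$
The graph $K_h$ is a bottlegraph, and every bottlegraph has at least $r$ parts. Hence $r-1\le\chi^*\le h$.

* $H$ has a *local barrier* if there are distinct $i,j\in[r+1]$ such that, in every interval $(r+1)$-colouring in which class $i$ is a single vertex, that vertex has a neighbour in class $j$.

Define
$$\theta=\begin{cases}\max\{\chi^*,r\}&\text{if $H$ has a local barrier,}\\ \chi^*&\text{otherwise.}\end{cases}$$

**Theorem 1** (Freschi and Treglown [3]). *Suppose that $r\ge3$ and let $\eta>0$. For all sufficiently large $n$ divisible by $h$,*
$$\Big(1-\frac1\theta\Big)n\le\delta_<(H,n)\le\Big(1-\frac1\theta+\eta\Big)n.$$
*The first inequality is strict if $\theta>\chi^*$.*

This is the main theorem of [3]. Cases (i) and (iii) there are those with $\theta=\chi^*$, and case (ii) is $\theta=r>\chi^*$.

### Previous proofs

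Balogh, Li and Treglown [1] posed the problem and solved it asymptotically for $r=2$. The unordered problem had been solved by Komlós [7] for almost perfect tilings and by Kühn and Osthus [8] for perfect tilings.

The original proof of Theorem 1 combines an almost perfect tiling theorem from [1], an absorbing theorem from [1], and a second absorbing theorem proved in [3]. These rest on Szemerédi's regularity lemma, Komlós' theorem and the absorbing lemma of Lo and Markström.

Lang [9] later recovered the result from a general theorem on tilings in dense hypergraphs. That theorem reduces the problem to three conditions, called space, divisibility and covering, and its proof avoids the regularity lemma. Lang's method, developed further in [10], covers almost all of the host by disjoint blow-ups of small graphs and treats the remaining vertices separately.

### What is new

We prove the following exchange property directly. To our knowledge, both the statement and this route to Theorem 1 are new.

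**Theorem 2.** *Suppose that $r\ge3$ and let $\eta>0$. There are $C$ and $n_0$ such that the following holds. Let $G$ be an ordered graph on $n\ge n_0$ vertices with $\delta(G)\ge(1-1/\theta+\eta)n$. Let $\mathcal P$ be any partition of $V(G)$ into $h$-sets, called blocks, and let $X_0\in\mathcal P$. Then there is a set of at most $C$ blocks, including $X_0$, whose union induces a graph with a perfect $H$-tiling.*

*Proof of the upper bound in Theorem 1.* Let $G$ be as in Theorem 2, with $h\mid n$. Choose a partition into $h$-sets with as few blocks as possible that do not span a copy of $H$. If $X_0$ is such a block, replace the blocks given by Theorem 2 with the tiles of a perfect $H$-tiling of their union. This contradicts minimality, so $G$ has a perfect $H$-tiling. Using $\eta/2$ in place of $\eta$ takes care of rounding. ∎

Iterating the exchange gives slightly more. *Every* $H$-tiling of $G$ that misses $mh$ vertices can be turned into a perfect one by changing at most $Cm$ of its tiles.

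The main idea is to sample whole blocks instead of vertices. This yields a single blow-up of bounded size that is a *union of blocks*, so retiling it disturbs nothing else. There is then no almost spanning structure to build and no leftover to absorb. The three cases of Theorem 1 are handled together, and local barriers enter the upper bound at only one step.

Several ingredients are borrowed, although we prove them all.

* Finding blow-ups by sampling and Erdős' theorem [2], and the three steps of Lemma 4, follow Lang [9]. The lattice viewpoint goes back to Keevash and Mycroft [6].
* Linear programming duality is a familiar way to obtain fractional tilings; see [4, 6, 11].
* Lemma 3 is a version of the "flexibility" of [3, Section 8], with a shorter proof that is not restricted to $r$ colours.
* The lower bound constructions are those of [3, Section 2].

We quote two standard facts.

**Farkas' lemma** [12, Section 7.3]. *Let $a_1,\dots,a_m,u\in\mathbb Q^d$. Either $u$ is a non-negative rational combination of the $a_i$, or there is $w\in\mathbb Q^d$ with $w\cdot u<0$ and $w\cdot a_i\ge0$ for all $i$.*

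**Hoeffding's inequality** [5]. *If $Z$ is a sum of at most $s$ independent random variables with values in $[0,1]$, then $\Pr(Z\le\mathbb EZ-\lambda)\le e^{-2\lambda^2/s}$ for all $\lambda>0$.*

## 2. Fixing a bottlegraph

In Sections 2–4, fix $H$ and $\eta$ as in Theorem 2 and put $\varepsilon=\eta/2$. Choose a bottlegraph $B$ with $1/\chi_{cr}(B)\ge1/\chi^*-\varepsilon$, and let $\rho=\max\{\theta,\chi_{cr}(B)\}$. Since $\theta\ge\chi^*$, we have $1/\rho\ge1/\theta-\varepsilon$. So the graph $G$ in Theorem 2 satisfies
$$\delta(G)\ge(1-1/\rho+\varepsilon)n.\tag{1}$$

List the part sizes of $B$, divided by $|B|$, in non-increasing order. *If they are all equal, append a zero.* This gives a vector $b=(b_1,\dots,b_k)$ with sum 1, where $k\ge r$ and $b_1>b_k$. Whether or not a zero was appended, the average of $b_1,\dots,b_{k-1}$ is $(1-b_k)/(k-1)=1/\chi_{cr}(B)$. Hence
$$\rho\ge k-1\ge r-1\ge2\qquad\text{and}\qquad b_1+\dots+b_i\ge i/\rho\quad\text{for }1\le i<k.\tag{2}$$

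Lay out the parts of $B$ in any order, counting an appended zero as an empty part, and take a perfect $H$-tiling of a suitable enlargement. The parts induce an interval $k$-colouring on each tile. Averaging over the tiles gives the following property.

> **(A)** For every rearrangement $b'$ of $b$, the vector $hb'$ is a convex combination of the class size vectors $(|c^{-1}(1)|,\dots,|c^{-1}(k)|)$ of interval $k$-colourings $c$ of $H$.

**Lemma 3.** *For each $1\le i<k$, there are two interval $k$-colourings of $H$ that differ at exactly one vertex, which has colour $i$ in one and colour $i+1$ in the other.*

*Proof.* Since $b$ is non-increasing and not constant, its first $i$ entries have a larger sum than its last $i$ entries. Apply (A) to $b$ and to its reversal. We obtain interval $k$-colourings $c$ and $c'$ such that more vertices have a colour in $[i]$ under $c$ than under $c'$. So some vertex $x$ satisfies $c(x)\le i<c'(x)$.

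Colour the vertices before $x$ by $c$, which uses only colours at most $i$. Colour those after $x$ by $c'$, which uses only colours at least $i+1$. If a vertex $y<x$ gets colour $i$, then $c(y)=c(x)$, so $y$ is not adjacent to $x$. If a vertex $y>x$ gets colour $i+1$, then $c'(y)=c'(x)$, so again $y$ is not adjacent to $x$. Thus $x$ may be given either colour $i$ or colour $i+1$. ∎

## 3. Templates

For $s\ge1$, let $L=\{0\}\times[h]$ and $V=[s]\times[h]$. The sets $\{i\}\times[h]$ with $0\le i\le s$ are called *rows*. In Section 4 each row will stand for a block, with $L$ standing for $X_0$.

An *$s$-template* is a graph $R$ on $L\cup V$, with an arbitrary linear order, in which each row is independent and each vertex has more than $(1-1/\rho)|V|$ neighbours in $V$. The degree condition has the following consequence.

> **(B)** Any $i\ge1$ vertices of $R$ have more than $(1-i/\rho)|V|$ common neighbours in $V$. In particular, they have at least one if $i\le\rho$.

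A *placement* is a non-decreasing map $f:[h]\to L\cup V$ that sends edges of $H$ to edges of $R$ and whose image contains at most one vertex of each row. It need not be injective. Its *profile* is the vector $\sum_v|f^{-1}(v)|\,e_v$, where the $e_v$ are the unit vectors. For example, if $v_1<\dots<v_k$ form a clique in $R$ and $c$ is an interval $k$-colouring of $H$, then $x\mapsto v_{c(x)}$ is a placement. We write $\mathbf 1_S=\sum_{v\in S}e_v$.

**Lemma 4.** *For every $s$-template $R$ there is an integer $t=t(R)\ge1$ such that $\mathbf 1_L+t\mathbf 1_V$ is a sum of profiles of placements, with repetitions allowed.*

*Proof.* Let $\Lambda\subseteq\mathbb Z^V$ be the set of non-negative integer combinations of $-\mathbf 1_V$ and the profiles of placements with image in $V$.

**Step 1 (space): $\Lambda$ is a group.** It suffices to show that every $u\in\mathbb Z^V$ has a positive integer multiple in $\Lambda$. Indeed, if $u\in\Lambda$ and $m(-u)\in\Lambda$ with $m\ge1$, then $-u=(m-1)u+m(-u)\in\Lambda$.

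Suppose that some $u$ has no such multiple. By Farkas' lemma there is a non-zero weighting $w\in\mathbb Q^V$ such that $w\cdot\mathbf 1_V\le0$, while $w\cdot p\ge0$ for the profile $p$ of every placement into $V$.

We choose a clique $v_1,\dots,v_k$ greedily. Put $N_0=V$. Let $v_i$ be a vertex of least weight in $N_{i-1}$, and let $N_i$ be the set of common neighbours of $v_1,\dots,v_i$ in $V$. By (B) and (2),
$$|N_i|/|V|>1-i/\rho\ge b_{i+1}+\dots+b_k\qquad\text{for }1\le i<k.\tag{3}$$
In particular, all $k$ choices are possible. The weights $w_i=w(v_i)$ satisfy $w_1\le\dots\le w_k$, and every vertex of $N_i$ has weight at least $w_{i+1}$. As the sets $N_i$ are nested,
$$
\begin{aligned}
0\ \ge\ \frac{w\cdot\mathbf 1_V}{|V|}\ &\ge\ w_1+\sum_{i=1}^{k-1}(w_{i+1}-w_i)\frac{|N_i|}{|V|}\\
&\ge\ w_1+\sum_{i=1}^{k-1}(w_{i+1}-w_i)(b_{i+1}+\dots+b_k)\ =\ \sum_{i=1}^k b_iw_i\ \ge\ 0.
\end{aligned}
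$$
The last inequality follows from (A): however the clique is ordered in $R$, the vector $\sum_i b_ie_{v_i}$ is a non-negative combination of profiles of placements into it.

So equality holds throughout. Since (3) is strict, this forces $w_1=\dots=w_k$, and then $w_1=\sum_i b_iw_i=0$. Thus the least weight is 0 and the total weight is 0. Hence $w=0$, a contradiction.

**Step 2 (divisibility): $\Lambda$ contains every vector in $\mathbb Z^V$ whose coordinate sum is divisible by $h$.** Let $v_1<\dots<v_k$ be any $k$-clique in $V$. By Lemma 3, each $e_{v_i}-e_{v_{i+1}}$ is the difference of the profiles of two placements into this clique, so it lies in the group $\Lambda$. Hence $e_{v_i}-e_{v_j}\in\Lambda$ for all $i,j$.

By (B) and (2), every edge inside $V$ extends to a $k$-clique in $V$, and any two vertices of $V$ have a common neighbour in $V$. It follows that $e_v-e_{v'}\in\Lambda$ for all $v,v'\in V$. These vectors generate all integer vectors with sum 0. Finally, $\Lambda$ contains a profile, which has sum $h$.

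**Step 3 (covering): for each $z\in L$, some placement has profile $e_z+p_z$ with $p_z$ supported on $V$.** Using (B) and $\rho\ge r-1$, greedily choose a clique $y_1,\dots,y_r$ in $V$ such that $y_1,\dots,y_{r-1}$ are adjacent to $z$. If $H$ has a local barrier, then $\rho\ge r$, and we choose $y_r$ adjacent to $z$ as well.

The vertices $z,y_1,\dots,y_r$ lie in different rows. List them as $v_1<\dots<v_{r+1}$, and say that $z=v_i$ and $y_r=v_j$. We choose an interval $(r+1)$-colouring $c$ of $H$ whose class $i$ is a single vertex, as follows.

* If $H$ has no local barrier, then by definition there is such a colouring with no edge between classes $i$ and $j$.
* If $H$ has a local barrier, then $v_1,\dots,v_{r+1}$ is a clique, so any such colouring will do. Take an interval $r$-colouring; its classes are non-empty by the minimality of $r$. If $i\le r$, split off the first vertex of class $i$ as a new class. If $i=r+1$, split off the last vertex of class $r$.

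In both cases $x\mapsto v_{c(x)}$ is the required placement.

**Conclusion.** The vector $p=\sum_{z\in L}p_z$ has coordinate sum $h(h-1)$. By Step 2, $-p=q-t\mathbf 1_V$ for some sum of profiles $q$ and some integer $t\ge0$. Comparing coordinate sums shows that $t\ge1$, and
$$\mathbf 1_L+t\mathbf 1_V=q+\sum_{z\in L}(e_z+p_z)$$
is a sum of profiles. ∎

## 4. Proof of Theorem 2

We need a classical fact due to Erdős [2]. We include the standard proof.

**Lemma 5.** *Let $s,t\ge1$ and $\alpha>0$, and let $\Omega$ be a sufficiently large finite set. Every $E\subseteq\Omega^s$ with $|E|\ge\alpha|\Omega|^s$ contains a product $Y_1\times\dots\times Y_s$ of $t$-element sets.*

*Proof.* Form each of $Y_1,\dots,Y_i$ from $t$ uniform draws from $\Omega$, and each of $Y_{i+1},\dots,Y_s$ from one draw, with all draws independent. Let $\alpha_i$ be the probability that $Y_1\times\dots\times Y_s\subseteq E$. Then $\alpha_0\ge\alpha$.

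Given the sets $Y_j$ with $j\ne i$, let $\beta$ be the proportion of $y\in\Omega$ for which the product with $Y_i=\{y\}$ lies in $E$. By convexity, $\alpha_i=\mathbb E[\beta^t]\ge(\mathbb E\beta)^t=\alpha_{i-1}^t$. Hence $\alpha_s\ge\alpha^{t^s}$. The probability of a repeated draw within some $Y_i$ is at most $st^2/|\Omega|$, which is less than $\alpha^{t^s}$ when $\Omega$ is large. ∎

Now choose $s\ge2/\varepsilon$ so large that $(s+1)h\,e^{-\varepsilon^2s/2}\le1/4$. Let $M$ be the number of $s$-templates, which is finite. Let $T$ be an upper bound for their numbers $t(R)$ from Lemma 4, and put $C=sT+1$. These constants depend only on $H$ and $\eta$. Let $G$, $\mathcal P$ and $X_0$ be as in Theorem 2, with $n$ sufficiently large.

**Sampling blocks.** Choose $X_1,\dots,X_s\in\mathcal P$ independently and uniformly. If $X_0,\dots,X_s$ are distinct, label the $a$-th smallest vertex of $X_i$ by $(i,a)$. Keep the order of $G$ and the edges of $G$ between different blocks. This defines an ordered graph on $L\cup V$, which we call the *type* of $(X_1,\dots,X_s)$. Call the tuple *good* if $X_0,\dots,X_s$ are distinct and its type is an $s$-template.

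We claim that at least half of all tuples are good. Put $d=1-1/\rho$. Fix $(i,a)\in L\cup V$, condition on $X_i$, and let $v$ be its $a$-th vertex. Consider
$$Z=\sum_{j\in[s]\setminus\{i\}}\frac{|N_G(v)\cap X_j|}{h}.$$
The summands are independent and lie in $[0,1]$. Since the blocks partition $V(G)$, each summand has mean $|N_G(v)|/n$, which is at least $d+\varepsilon$ by (1). In particular $d+\varepsilon\le1$, so
$$\mathbb EZ\ge(s-1)(d+\varepsilon)\ge ds+\varepsilon s-1\ge ds+\varepsilon s/2.$$
By Hoeffding's inequality, $\Pr(Z\le ds)\le e^{-\varepsilon^2s/2}$.

Thus, with probability at least $3/4$, we have $hZ>dsh=d|V|$ for all $(s+1)h$ labels $(i,a)$. The probability that two of $X_0,\dots,X_s$ coincide is at most $s^2/|\mathcal P|\le1/4$. When they are distinct, $hZ$ is the number of neighbours of $(i,a)$ in $V$ in the type. This proves the claim.

**Finding a blow-up.** By pigeonhole, at least $|\mathcal P|^s/(2M)$ good tuples have the same type $R$. Let $t=t(R)\le T$. By Lemma 5 there are sets $Y_1,\dots,Y_s\subseteq\mathcal P$, each consisting of $t$ blocks, such that every tuple in $Y_1\times\dots\times Y_s$ is good and has type $R$.

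Put $Y_0=\{X_0\}$. By the definition of a good tuple, $Y_0,\dots,Y_s$ are pairwise disjoint. Together they contain $st+1\le C$ blocks. Let $U$ be the union of these blocks.

For $v=(i,a)\in L\cup V$, let $W_v$ consist of the $a$-th vertices of the blocks in $Y_i$. The sets $W_v$ partition $U$, and their sizes are the coordinates of $\mathbf 1_L+t\mathbf 1_V$. Suppose that $v$ and $v'$ lie in different rows. Then any vertex of $W_v$ and any vertex of $W_{v'}$ occur together in $X_0\cup\dots\cup X_s$, with labels $v$ and $v'$, for some tuple of type $R$. Consequently:

* if $v<v'$ in $R$, then all of $W_v$ precedes all of $W_{v'}$ in $G$;
* if $vv'$ is an edge of $R$, then $W_v$ is completely joined to $W_{v'}$ in $G$.

**Tiling it.** Let $f$ be a placement in $R$, and choose any $|f^{-1}(v)|$ vertices from each $W_v$. Map each independent interval $f^{-1}(v)$ increasingly onto the vertices chosen from $W_v$. Distinct vertices in the image of $f$ lie in different rows, so the two properties above show that this is a copy of $H$.

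By Lemma 4, there is a list of placements whose profiles sum to $\mathbf 1_L+t\mathbf 1_V$. Realise them one after another on unused vertices. This uses up every $W_v$ exactly and gives a perfect $H$-tiling of $G[U]$. ∎

## 5. The lower bounds in Theorem 1

Let $n$ be large and divisible by $h$.

**The bound from $\chi^*$.** Put $\ell=\lfloor n/\chi^*\rfloor+1$, so that $\ell<n$. Let $F$ be the complete multipartite graph on $n$ vertices whose parts all have size $\ell$, except possibly one smaller part. Then $\chi_{cr}(F)=n/\ell<\chi^*$, so $F$ is not a bottlegraph. In particular, some ordering of its parts gives an ordered graph with no perfect $H$-tiling. Since $\delta(F)=n-\ell$,
$$\delta_<(H,n)\ge n-\ell+1\ge(1-1/\chi^*)n.$$

**The bound from a local barrier.** Suppose that $i$ and $j$ witness a local barrier. Split $[n]$ into intervals $U_1<\dots<U_{r+1}$ such that $U_i=\{u\}$, the other $r$ intervals have sizes as equal as possible, and $|U_j|=\lfloor(n-1)/r\rfloor$. Join all pairs of vertices in different intervals, except that $u$ is not joined to $U_j$.

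Every vertex is non-adjacent to at most $\lfloor(n-1)/r\rfloor$ other vertices. A copy of $H$ containing $u$ would give an interval $(r+1)$-colouring of $H$ whose class $i$ is a single vertex with no neighbour in class $j$. No such colouring exists, so there is no perfect $H$-tiling. Hence
$$\delta_<(H,n)\ge n-\lfloor(n-1)/r\rfloor>(1-1/r)n.$$

The first bound covers the case $\theta=\chi^*$. The second gives the strict inequality when $\theta=r>\chi^*$. This completes the proof of Theorem 1. ∎

## References

1. J. Balogh, L. Li and A. Treglown, Tilings in vertex ordered graphs, *J. Combin. Theory Ser. B* 155 (2022), 171–201.
2. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964), 183–190.
3. A. Freschi and A. Treglown, Dirac-type results for tilings and coverings in ordered graphs, *Forum Math. Sigma* 10 (2022), e104; arXiv:2112.02909.
4. J. Hladký, P. Hu and D. Piguet, Komlós's tiling theorem via graphon covers, arXiv:1607.08415.
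5. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
6. P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015); arXiv:1108.1757.
7. J. Komlós, Tiling Turán theorems, *Combinatorica* 20 (2000), 203–218.
8. D. Kühn and D. Osthus, The minimum degree threshold for perfect graph packings, *Combinatorica* 29 (2009), 65–107.
9. R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.
10. R. Lang and N. Sanhueza-Matamala, Blowing up Dirac's theorem, *Bull. Lond. Math. Soc.* 58 (2026); arXiv:2412.19912.
11. R. R. Martin, R. Mycroft and J. Skokan, An asymptotic multipartite Kühn–Osthus theorem, arXiv:1604.03002.
12. A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
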